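\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}

\title{A short proof of the null asymptotics of open-end monitoring based on the retrospective CUSUM statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An open-end sequential test is calibrated through the limit law of a supremum over an unbounded monitoring period. Holmes and Kojadinovic found this law for three detectors built from the retrospective CUSUM statistic. We give a much shorter proof of their theorem, under the same assumptions and for all three detectors at once. Since the threshold functions are nondecreasing, each test statistic is exactly equal to a continuous-time seminorm of a step function. One triangle inequality then compares it with a Brownian functional that has the limit law for every size of the learning sample. No passage from a grid to the continuum, truncation of the time axis or weak convergence of processes is needed. The same argument covers the iterated-logarithm threshold for which Holmes and Kojadinovic expected their theorem to hold.
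\end{abstract}

\section{Introduction}

A \emph{sequential change-point test} examines a time series one observation at a time and stops at the first convincing sign that its distribution has changed. In the formulation of \citet{CSW96} \citep[see][for a survey]{AK24}, one starts from a \emph{learning sample} $X_1,\dots,X_m$. For each $k>m$, a \emph{detector} $D_m(k)$ is evaluated on $X_1,\dots,X_k$, and an alarm is raised when it exceeds a fixed multiple of $w(k/m)$, where $w$ is a \emph{threshold function}. The test is \emph{open-end} if there is no last value of $k$. Its null hypothesis is then
\begin{equation}
\label{eq:H0}
H_0:\ \text{the whole sequence } X_1,X_2,\dots \text{ comes from one stationary time series},
\end{equation}
and controlling the probability of a false alarm requires the limit law under $H_0$ of
\begin{equation}
\label{eq:stat}
\sup_{k>m} \frac{D_m(k)}{w(k/m)}.
\end{equation}

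This law was obtained by \citet{HHKS04} for the ordinary CUSUM, by \citet{Fre15} for the Page CUSUM, and by \citet{GKD21} for a detector comparing the observations before and after every candidate change-point. Our subject is the main theorem of \citet[Theorem~3.3]{HK21}, which treats the retrospective CUSUM statistic and its $L_1$ and $L_2$ analogues. A multivariate version for the first of these detectors was later given by \citet{HKV24}.

The proof of \citet[Appendix~A]{HK21} has four stages. The detectors are first approximated by Gaussian ones on the same time grid. A two-parameter Gaussian process is next shown to be uniformly continuous on an unbounded domain, which is split into three random regions for this purpose. The grid is then removed, separately for each detector. Lastly, the limit is identified by comparing covariance functions. Other approaches to open-end limit theorems, developed for different statistics and assumptions, combine a functional central limit theorem with maximal inequalities that control late times \citep{KW18,ZKS26}, or rely on bounds in the Prokhorov metric \citep{KK25} or on H\"olderian invariance principles \citep{BHT26}.

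We show that a single comparison is enough. Because $w$ is nondecreasing, the supremum in~\eqref{eq:stat} is unchanged if $k/m$ is replaced by a real variable $t$ in the threshold while the detector is held constant between observations. The statistic is thus a seminorm of a step function, and \emph{the seminorm does not depend on $m$}. Applied to the CUSUM process of a rescaled Brownian motion, the same seminorm has exactly the limit law. It only remains to bound the difference of the two arguments pointwise, so the last three stages above disappear.

Most of the ingredients are not new. Comparing partial sums with a rescaled Brownian motion is the method of \citet{Str64}, and invariance principles over an unbounded horizon go back to \citet{Mul68} and \citet{RS70}. A continuous-time Brownian functional serves as an intermediate step in \citet{Fre15}. The reading of the detectors as $L_p$ norms, the use of the reverse triangle inequality and the step function $H_m$ below are all in \citet{HK21}, whose consistency proof also uses monotonicity to get a lower bound of the kind that Lemma~\ref{lem:identity} turns into an equality. Our contribution is to base the proof under $H_0$ on that equality.

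Section~\ref{sec:det} recalls the detectors and puts them in a common form. Section~\ref{sec:asym} states the theorem, and Section~\ref{sec:ext} extends it to other threshold functions. The proofs are in the two appendices. Limits and $O_\Pr$ symbols refer to $m\to\infty$ unless another variable is indicated, `$\leadsto$' stands for convergence in distribution, and $W$ is a standard Brownian motion.

\section{The detectors and their threshold functions}
\label{sec:det}

Write $\bar X_{j:k}$ for the average of $X_j,\dots,X_k$ and let
\[
C_m(j,k)=\frac{j(k-j)}{m^{3/2}}\,(\bar X_{1:j}-\bar X_{j+1:k}),\qquad m\le j<k.
\]
For $k>m$, the detectors of \citet{HK21} are
\begin{gather*}
R_m(k)=\max_{m\le j<k}|C_m(j,k)|,\qquad
S_m(k)=\frac1m\sum_{j=m}^{k-1}|C_m(j,k)|,\\
T_m(k)=\bigg\{\frac1m\sum_{j=m}^{k-1}C_m(j,k)^2\bigg\}^{1/2}.
\end{gather*}
Given $\eta>0$, $\epsilon>0$ and $\gamma\ge0$, their threshold functions on $[1,\infty)$ are
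\begin{equation}
\label{eq:w}
w_R(t)=t^{3/2+\eta}w_\gamma(t),\qquad w_S(t)=t^{5/2+\eta}w_\gamma(t),\qquad w_T(t)=t^{2+\eta}w_\gamma(t),
\end{equation}
where $w_\gamma(t)=\max\{(1-1/t)^\gamma,\epsilon\}$.

To handle the three cases together, let $(D_m,w,p)$ be any one of
\[
(R_m,w_R,\infty),\qquad (S_m,w_S,1),\qquad (T_m,w_T,2),
\]
with $1/\infty=0$. In each case $w$ is continuous and nondecreasing, and $w(t)\ge\epsilon\,t^{3/2+1/p+\eta}$. For a locally bounded measurable function $F$ on $\Delta=\{(s,t):1\le s\le t<\infty\}$, put
\begin{equation}
\label{eq:N}
N(F)=\sup_{t>1}\frac{\|F(\cdot,t)\|_p}{w(t)}\in[0,\infty],
\end{equation}
where $\|\cdot\|_p$ is the norm of $L_p[1,t]$ for Lebesgue measure. The functional $N$ inherits the triangle inequality from $\|\cdot\|_p$. As $\|F(\cdot,t)\|_p\le t^{1/p}\sup_{1 \le s\le t}|F(s,t)|$, it also satisfies
\begin{equation}
\label{eq:Nbound}
N(F)\le\epsilon^{-1}\sup_{(s,t)\in\Delta}t^{-3/2-\eta}|F(s,t)|.
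\end{equation}

\section{Asymptotics under the null hypothesis}
\label{sec:asym}

We work under Condition~3.1 of \citet{HK21}, which reads as follows. Time series satisfying approximations of this type are discussed by \citet{AH04}.

\begin{cond}
\label{cond:H0}
The observations come from a stationary sequence $(X_i)_{i\in\Z}$ whose long-run variance $\sigma^2=\sum_{i\in\Z}\mathrm{Cov}(X_0,X_i)$ lies in $(0,\infty)$. There are a constant $\xi\in(0,1/2)$ and, for every $m$, independent standard Brownian motions $W_{m,1}$ and $W_{m,2}$ with
\begin{align}
\label{eq:c1}
\sup_{k>m}\,(k-m)^{-\xi}\,\bigg|\sum_{i=m+1}^k\{X_i-\Ex(X_1)\}-\sigma W_{m,1}(k-m)\bigg|&=O_\Pr(1),\\
\label{eq:c2}
m^{-\xi}\,\bigg|\sum_{i=1}^m\{X_i-\Ex(X_1)\}-\sigma W_{m,2}(m)\bigg|&=O_\Pr(1).
\end{align}
\end{cond}

Appendix~\ref{app:main} contains our proof of their main result.

\begin{thm}[\citealp{HK21}, Theorem~3.3]
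\label{thm:H0}
Suppose that $H_0$ in~\eqref{eq:H0} and Condition~\ref{cond:H0} hold, and let $\eta>0$, $\epsilon>0$ and $\gamma\ge0$. Then
\begin{align*}
\sigma^{-1}\sup_{k>m}\frac{R_m(k)}{w_R(k/m)}&\leadsto\sup_{1\le s\le t<\infty}\frac{|tW(s)-sW(t)|}{w_R(t)},\\
\sigma^{-1}\sup_{k>m}\frac{S_m(k)}{w_S(k/m)}&\leadsto\sup_{t\ge1}\frac1{w_S(t)}\int_1^t|tW(s)-sW(t)|\,\dd s,\\
\sigma^{-1}\sup_{k>m}\frac{T_m(k)}{w_T(k/m)}&\leadsto\sup_{t\ge1}\frac1{w_T(t)}\bigg[\int_1^t\{tW(s)-sW(t)\}^2\,\dd s\bigg]^{1/2},
\end{align*}
and the three limits are finite with probability one.
\end{thm}

In the notation of Section~\ref{sec:det}, each limit is $N(G)$, where
\begin{equation}
\label{eq:G}
G(s,t)=tW(s)-sW(t),\qquad (s,t)\in\Delta.
\end{equation}
Indeed, $G(1,1)=0$, so the value $t=1$ plays no role, and the $L_\infty$ norm of a continuous function is its supremum. The supremum in~\eqref{eq:N} may be taken over rational $t$ when $F$ is continuous, so $N(G)$ is a measurable function of $W$.

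\begin{remark}
The proof gives slightly more than is stated. Each statistic is within $O_\Pr(m^{\xi-1/2})$ of a random variable having exactly the limit law. The same Brownian motion is used for the three detectors, so the three convergences hold jointly.
\end{remark}

\section{Extension to other threshold functions}
\label{sec:ext}

Let $h(t)=1$ for $t\le e^e$ and $h(t)=\sqrt{\log\log t}$ for $t>e^e$. \citet[Remark~3.5]{HK21} expected their theorem to remain true with $h(t)$ in place of $t^\eta$; see also \citet[Remark~2.11]{HKV24}. We know of no earlier proof. It is a special case of the next result, which is proven in Appendix~\ref{app:ext}.

\begin{prop}
\label{prop:ext}
Let $(D_m,p)$ be $(R_m,\infty)$, $(S_m,1)$ or $(T_m,2)$. Let $w$ be any continuous nondecreasing function on $(1,\infty)$ such that, for some $c>0$,
\begin{equation}
\label{eq:wgen}
w(t)\ge c\,t^{3/2}(t-1)^{1/p}h(t),\qquad t>1,
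\end{equation}
and define $N$ by~\eqref{eq:N} with this $w$. Under $H_0$ and Condition~\ref{cond:H0}, $N(G)$ is almost surely finite and $\sigma^{-1}\sup_{k>m}D_m(k)/w(k/m)\leadsto N(G)$.
\end{prop}

The functions obtained from~\eqref{eq:w} by writing $h(t)$ for $t^\eta$ satisfy~\eqref{eq:wgen} with $c=\epsilon$.

\begin{remark}
If $\gamma\le1/p$, then $t^{1/p}(1-1/t)^\gamma\ge(t-1)^{1/p}$, and $h(t)/t^\eta$ is bounded on $[1,\infty)$. The functions in~\eqref{eq:w} then satisfy~\eqref{eq:wgen} even for $\epsilon=0$. This covers the values $\gamma=0.85$ for $S_m$ and $\gamma=0.45$ for $T_m$ suggested by \citet{HK21}.
\end{remark}

\section{Concluding remarks}

The unbounded monitoring period causes no difficulty in our proof because the limit is never approached through finite grids or finite horizons: its law is attained exactly for every $m$. The threshold function has to be monotone, so that the statistic can be written in continuous time, and large enough for the limit to be finite. The approximation error is then negligible uniformly over the whole period.

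\appendix

\section{Proof of Theorem~\ref{thm:H0}}
\label{app:main}

Besides scaling and the Markov property, we use two classical facts on Brownian motion. The first is the law of the iterated logarithm, $\limsup_{t\to\infty}|W(t)|/\sqrt{2t\log\log t}=1$ almost surely. The second is that $\max_{0\le u\le1}|W(u)|$ has finite moments of all orders.

Let $Y_k=\sigma^{-1}\sum_{i=1}^k\{X_i-\Ex(X_1)\}$ and
\[
H_m(s,t)=m^{-3/2}\big(\ip{mt}\,Y_{\ip{ms}}-\ip{ms}\,Y_{\ip{mt}}\big),\qquad(s,t)\in\Delta.
\]

\begin{lem}
\label{lem:identity}
For every $m$, $\sigma^{-1}\sup_{k>m}D_m(k)/w(k/m)=N(H_m)$.
\end{lem}

\begin{proof}
Let $t>1$ and $k=\ip{mt}$. For $m\le j<k$, the function $H_m(\cdot,t)$ is equal on $[j/m,(j+1)/m)$ to $m^{-3/2}(kY_j-jY_k)=\sigma^{-1}C_m(j,k)$, and it vanishes on $[k/m,t]$. Hence $\|H_m(\cdot,t)\|_p=\sigma^{-1}D_m(k)$, with $D_m(m)=0$. For $k>m$, this norm is therefore constant for $t\in[k/m,(k+1)/m)$, and the nondecreasing function $w$ attains its minimum over that interval at $k/m$.
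\end{proof}

\begin{lem}
\label{lem:coupling}
Under Condition~\ref{cond:H0}, there are standard Brownian motions $B_m$ and random variables $K_m=O_\Pr(1)$ such that, for all real $x\ge m$,
\[
|Y_{\ip{x}}-B_m(x)|\le K_m\,x^\xi\qquad\text{and}\qquad|B_m(x)|\le K_m\,x.
\]
\end{lem}

\begin{proof}
Set $B_m(x)=W_{m,2}(x)$ for $x\le m$ and $B_m(x)=W_{m,2}(m)+W_{m,1}(x-m)$ for $x>m$. By independence, $B_m$ is a standard Brownian motion. By~\eqref{eq:c1} and~\eqref{eq:c2}, $U_m=\sup_{k\ge m}k^{-\xi}|Y_k-B_m(k)|$ is $O_\Pr(1)$. The two inequalities hold with $K_m=U_m+V(B_m)$, where
\[
V(W)=\sup_{x\ge1}\frac{|W(x)-W(\ip{x})|}{x^\xi}+\sup_{x\ge1}\frac{|W(x)|}{x}.
\]
The law of $V(B_m)$ does not depend on $m$, so it suffices to check that $V(W)<\infty$ almost surely. The second supremum is finite by the law of the iterated logarithm. For the first, the variables $Z_n=\max_{0\le u\le1}|W(n+u)-W(n)|$ are identically distributed, so $\sum_{n\ge1}\Pr(Z_n>n^\xi)\le\Ex(Z_0^{1/\xi})<\infty$, and the Borel--Cantelli lemma applies.
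\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:H0}]
By the law of the iterated logarithm, $M=\sup_{u\ge1}u^{-1/2-\eta}|W(u)|$ is almost surely finite. Since $|G(s,t)|\le2Mt^{3/2+\eta}$ on $\Delta$, \eqref{eq:Nbound} gives $N(G)\le2M/\epsilon<\infty$.

Define $G_m$ as in~\eqref{eq:G}, with $W$ replaced by the standard Brownian motion $u\mapsto m^{-1/2}B_m(mu)$. Then $N(G_m)$ has the same law as $N(G)$ for every $m$. For $(s,t)\in\Delta$, write $x=ms$, $y=mt$, $j=\ip{x}$ and $k=\ip{y}$. We have
\begin{align*}
m^{3/2}\{H_m(s,t)-G_m(s,t)\}&=kY_j-jY_k-yB_m(x)+xB_m(y)\\
&=k\{Y_j-B_m(x)\}-j\{Y_k-B_m(y)\}\\
&\qquad-(y-k)B_m(x)+(x-j)B_m(y).
\end{align*}
As $j,k,x\le y$ and $x-j,\,y-k\in[0,1)$, Lemma~\ref{lem:coupling} bounds each of the last four terms in absolute value by $K_m\,y^{1+\xi}\le K_m\,m^{1+\xi}\,t^{3/2}$. Thus
\begin{equation}
\label{eq:key}
|H_m(s,t)-G_m(s,t)|\le4K_m\,m^{\xi-1/2}\,t^{3/2},\qquad(s,t)\in\Delta.
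\end{equation}
The triangle inequality and~\eqref{eq:Nbound} now yield
\[
|N(H_m)-N(G_m)|\le N(H_m-G_m)\le4\epsilon^{-1}K_m\,m^{\xi-1/2}=o_\Pr(1).
\]
By Slutsky's lemma, $N(H_m)\leadsto N(G)$. In view of Lemma~\ref{lem:identity}, this is the theorem.
\end{proof}

\section{Proof of Proposition~\ref{prop:ext}}
\label{app:ext}

\begin{proof}[\bf Proof of Proposition~\ref{prop:ext}]
Lemma~\ref{lem:identity} uses only that $w$ is positive and nondecreasing on $(1,\infty)$, and~\eqref{eq:key} does not involve $w$. Since $[1,t]$ has length $t-1$, \eqref{eq:wgen} gives the following substitute for~\eqref{eq:Nbound}:
\[
N(F)\le c^{-1}\sup_{(s,t)\in\Delta}\frac{|F(s,t)|}{t^{3/2}h(t)}.
\]
By the law of the iterated logarithm, $M'=\sup_{u\ge1}|W(u)|/\{u^{1/2}h(u)\}$ is almost surely finite. As $h$ is nondecreasing, $|G(s,t)|\le2M't^{3/2}h(t)$ on $\Delta$, so $N(G)\le2M'/c<\infty$. As $h\ge1$, \eqref{eq:key} gives $|N(H_m)-N(G_m)|\le4c^{-1}K_m\,m^{\xi-1/2}=o_\Pr(1)$. Since $N(G_m)$ has the law of $N(G)$, the claim follows from Slutsky's lemma and Lemma~\ref{lem:identity}.
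\end{proof}

\end{document}
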